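\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{rk}[definition]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathfrak K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}

\title{The controlled Baum--Connes conjecture for groupoids\\ \& products of stable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

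\begin{document}
\maketitle

\begin{abstract}
C. Dell'Aiera proved that an \'etale groupoid with compact base space satisfies the controlled Baum--Connes conjecture with coefficients in $B$, at a certain universal scale $\lambda$, exactly when it satisfies the Baum--Connes conjecture with coefficients in $l^\infty(\N,B\otimes\K)$. We give a direct proof, valid at every scale $\lambda\geq1$. A single subdivision of homotopies shows that equivariant $KK$-theory and controlled $K$-theory both commute with countable products of stable algebras. No simplicial structure and no long exact sequence is needed. We also show by an example that the maximal controlled conjecture can fail for a space with a fibred coarse embedding.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be an \'etale groupoid with compact base space and let $B$ be a $G$-algebra. The Baum--Connes conjecture with coefficients in $B$ predicts the bijectivity of
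\[\mu_{G,B}:\varinjlim_E RK^G(P_E(G),B)\longrightarrow K(B\rtimes_rG),\]
where:
\begin{itemize}
\item $E$ runs over the compact symmetric subsets of $G$,
\item $P_E(G)$ is the Rips complex, formed by the probability measures $\eta$ carried by a fibre $G^x$ such that $g^{-1}g'\in E$ for all $g,g'\in\operatorname{supp}\eta$, with the weak-$*$ topology,
\item $RK^G(P_E(G),B)$ is the group $KK^G(C_0(P_E(G)),B)$ of P.-Y. Le Gall \cite{LeGall}.
\end{itemize}
On the term of index $E$, this map factors through a group $K^{\eps,F}(B\rtimes_rG)$, built from almost projections and almost unitaries supported in a compact set $F$. The controlled conjecture (Definition \ref{CBC}) asks for injectivity and surjectivity with uniform bounds on these compact sets. Our purpose is to give a simple proof of the following result.

\begin{thm}\label{main}
Let $G$ be a locally compact, $\sigma$-compact, Hausdorff \'etale groupoid with compact base space, let $B$ be a $G$-algebra and let $\lambda\geq1$. Then $G$ satisfies the controlled Baum--Connes conjecture with coefficients in $B$ at scale $\lambda$ if and only if it satisfies the Baum--Connes conjecture with coefficients in $\tilde B=l^\infty(\N,B\otimes\K)$.
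\end{thm}

For some universal $\lambda$, this is due to C. Dell'Aiera \cite[Theorem 3.13]{DA}. It extends the quantitative statements of H. Oyono-Oyono and G. Yu for groups \cite[Section 6]{OY1}. J. Zhang has studied the analogue for metric spaces \cite{Zhang}. From \cite{OY1} and \cite{DA} we keep the idea of gathering a sequence of classes with coefficients in $B$ into one class with coefficients in $\tilde B$. The difficulty lies in the two product formulas that make this possible.

On the topological side, \cite{DA} adapts a method of J.-L. Tu \cite{Tu}. In dimension zero, cycles are averaged until they are invariant and commute with the representation, and operator homotopies are made Lipschitz in a quotient algebra. An induction on the skeleta of a typed $G$-simplicial complex follows, using exact sequences and Bott periodicity in $KK^G$. On the analytic side, \cite{DA} quotes a lemma of \cite{OY2}, which holds up to a rescaling of $\eps$ and is proved with controlled exact sequences.

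We obtain both formulas from one observation. A sequence of homotopies need not be equicontinuous. But if the $j$-th one is cut into sufficiently many pieces, and these are run simultaneously along a diagonal, the resulting sequence is equicontinuous. The intermediate points appear at both ends, so they cancel. Subdividing in this way is the classical device for producing Lipschitz homotopies of projections and unitaries, and it is used for that purpose in \cite{OY1} and \cite{DA}. Here we apply it to the \emph{evaluation homomorphisms of the coefficient algebra}. The cycles then need no normal form, and the geometry of $P_E(G)$ plays no role.

The resulting Theorem \ref{KKprod} requires only a countability condition on the first variable. In the non-equivariant setting, U. Bunke and B. D\"unzinger recently proved the product formula for stable algebras by $\infty$-categorical methods \cite{BD}; see also D. Mart\'inez \cite{Martinez} for results under the UCT. Of \cite{DA}, our proof uses only the definition of the controlled assembly maps, which the statement presupposes.

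The rest of this section fixes notation, and Section 2 recalls controlled $K$-theory. Section 3 contains the proof of Theorem \ref{main}. Section 4, which is not needed for that proof, concerns the application to fibred coarse embeddings stated in \cite{DA}.

\subsection{Background on \'etale groupoids}

From now on $G$ is as in Theorem \ref{main}. We do not assume that $G$ is second countable or that $G$-algebras are separable. All $K$-groups and $KK$-groups are $\Z_2$-graded. Products of algebras or of Hilbert modules consist of bounded sequences indexed by $j\geq1$.

\subsubsection{Actions}

An action $\alpha$ of $G$ on $B$ amounts to a compatible family of isomorphisms $C_0(s(U))B\to C_0(r(U))B$, indexed by the open bisections $U$. Applying them in each coordinate gives the action on a product of $G$-algebras, and likewise on a product of $G$-Hilbert modules. For $f\in C_c(G)$, define a bounded operator $\alpha_f$ on $B$ by
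\[\alpha_f(b)_x=\sum_{g\in G^x}f(g)\,\alpha_g(b_{s(g)}).\]
A $C^*$-subalgebra is a $G$-subalgebra exactly when it is invariant under these operators. If $\cH$ is a $G$-Hilbert module with action $V$, the same formula defines operators $V_f$ on $\cH$ and, using conjugation by $V_g$, operators $\Ad_f$ on $\mathcal L(\cH)$.

Fix a countable, locally finite partition of unity $(f_i)$ on $G$, with $f_i\in C_c(U_i)$ for open bisections $U_i$. Every $f\in C_c(G)$ is a finite sum
\begin{equation}\label{gen}
f=\sum_i(h_i\circ r)f_i,\qquad h_i\in C(G^{(0)}).
\end{equation}
We call a $G$-algebra $A$ \emph{separable over $G^{(0)}$} if it has a countable subset $A_0$ such that $C(G^{(0)})A_0$ spans a dense subspace. The algebra $C_0(P_E(G))$ is separable over $G^{(0)}$. Indeed, by \eqref{gen} and the Stone--Weierstrass theorem, one may take for $A_0$ the finite products of the compactly supported functions $\eta\mapsto\int f_i\,d\eta$.

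A $G$-algebra is \emph{stable} if it has the form $B_0\otimes\K$, where $G$ acts trivially on the compact operators $\K$. Its multiplier algebra then contains invariant isometries $v_0,v_1,\dots$ with orthogonal ranges, which we choose in $1\otimes\mathcal L(l^2(\N))$.

\subsubsection{Equivariant Kasparov cycles}

A \emph{cycle} for $(A,B)$ consists of a countably generated $G$-Hilbert $B$-module $\cH$, an equivariant representation $\pi$ of $A$ on $\cH$, and an operator $T\in\mathcal L(\cH)$ whose \emph{defects}
\[[\pi(a),T],\qquad\pi(a)(T^2-1),\qquad\pi(a)(T-T^*),\qquad\pi(a)\big(\Ad_f(T)-\Ad_f(1)T\big)\]
are compact for all $a\in A$ and $f\in C_c(G)$. The last expression is the equivariance condition of \cite{LeGall}, read on bisections. Even cycles also carry a grading. The homotopy classes of cycles form the group $KK^G(A,B)$.

We use the following elementary properties of $KK^G(A,-)$, none of which needs separability:
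\begin{itemize}
\item homotopic $G$-homomorphisms induce the same map,
\item $(\phi+\psi)_*=\phi_*+\psi_*$ if $\phi$ and $\psi$ have orthogonal ranges,
\item conjugation by an invariant isometric multiplier induces the identity,
\item the corner embedding $B\to B\otimes\K$ induces an isomorphism.
\end{itemize}

\section{Controlled $K$-theory}

As in \cite{DA}, fix a countable family $\cE$ of compact symmetric subsets of $G$ containing $G^{(0)}$. It is assumed closed under $E\circ F=EF\cup FE$ and cofinal among compact subsets. The letters $E,E',F,F'$ denote members of $\cE$.

A \emph{filtration} of a $C^*$-algebra $A$ is an increasing family of closed self-adjoint subspaces $A_F$ with dense union, such that $A_FA_{F'}\subseteq A_{F\circ F'}$. The unit, if there is one, belongs to each $A_F$. The unitization $A^+$ is filtered by $A_F+\C$, and $A\otimes\K$ by the closures of $A_F\odot\K$. A crossed product $B\rtimes_rG$ is filtered by the spaces of sections supported in $F$, and $(B\otimes\K)\rtimes_rG=(B\rtimes_rG)\otimes\K$ as filtered algebras.

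Let $0<\eps<\frac14$ and suppose first that $A$ is unital.
\begin{itemize}
\item An \emph{$\eps$-$F$-projection} is a self-adjoint $p\in M_n(A_F)$ with $\|p^2-p\|<\eps$. The group $K_0^{\eps,F}(A)$ consists of classes $[p,l]$ with $l\in\N$. One has $[p,l]=[p',l']$ when, for some $k$ and after padding with zeros, $p\oplus1_{k+l'}$ and $p'\oplus1_{k+l}$ are homotopic through $\eps$-$F$-projections.
\item An \emph{$\eps$-$F$-unitary} is a $u\in M_n(A_F)$ with $\|u^*u-1\|<\eps$ and $\|uu^*-1\|<\eps$. The group $K_1^{\eps,F}(A)$ consists of these, up to padding with ones and homotopy through $3\eps$-$(F\circ F)$-unitaries.
\end{itemize}
For general $A$, the group $K^{\eps,F}(A)$ is the kernel of the split surjection $K^{\eps,F}(A^+)\to K^{\eps,F}(\C)=K(\C)$. Relaxing the parameters gives maps $\iota_{\eps,F}^{\eps',F'}$. Replacing $p$ by $\kappa(p)=\chi_{(1/2,\infty)}(p)$ and $u$ by $\kappa(u)=u(u^*u)^{-1/2}$ gives maps $\iota_{\eps,F}:K^{\eps,F}(A)\to K(A)$.

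We use Morita invariance \cite[Section 1.5]{OY1}: the corner embedding induces an isomorphism
\[K^{\eps,F}(A)\cong K^{\eps,F}(A\otimes\K).\]
(Filtrations in \cite{OY1} are indexed by real numbers; apply the result to the subalgebra filtered by the powers of $F$.) If $A$ is unital and $M_n(A)$ is regarded as a corner of $A\otimes\K$, this isomorphism sends $[p,l]$ to $[p,0]-[1_l,0]$ and $[u]$ to $[u+1-1_n]$.

\begin{lem}\label{limit}
For each $\eps\in(0,\frac14)$, the map $\varinjlim_FK^{\eps,F}(A)\to K(A)$ is bijective.
\end{lem}

\begin{proof}
We may assume that $A$ is unital. The condition $\|p^2-p\|<\eps$ defines an open set of self-adjoint matrices. The segments $[p,\kappa(p)]$ retract this set onto the projections, because $\{t:|t^2-t|<\eps\}$ consists of an interval around $0$ and an interval around $1$. Now a dense linear subspace meets every component of an open set, and two of its points in the same component are joined in that component by a polygonal path with vertices in the subspace. Apply this to the self-adjoint part of $\bigcup_FM_n(A_F)$. The odd case is the same, using the segments $[u,\kappa(u)]$ for both $\eps$ and $3\eps$.
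\end{proof}

\section{Controlled assembly maps and products of coefficients}

\subsection{The controlled conjecture}

Write $q_E^{E'}$ for the connecting maps of the groups $RK^G(P_E(G),B)$, and $\mu^E_B$ for the assembly map on the term of index $E$. The controlled assembly maps
\[\mu_B^{\eps,E,F}:RK^G(P_E(G),B)\longrightarrow K^{\eps,F}(B\rtimes_rG)\]
of \cite[Definition 3.7]{DA} are defined as soon as $F$ contains a certain power of $E$, depending only on $\eps$. We then call $(\eps,E,F)$ \emph{admissible}. Only three formal properties matter here:
\begin{itemize}
\item[(a)] $\iota_{\eps,F}\circ\mu_B^{\eps,E,F}=\mu_B^E$,
\item[(b)] $\iota_{\eps,F}^{\eps,F'}\circ\mu_B^{\eps,E,F}=\mu_B^{\eps,E,F'}$ for $F\subseteq F'$,
\item[(c)] $\mu_B^{\eps,E,F}$ is natural for surjective $G$-homomorphisms and for corner embeddings.
\end{itemize}

They can be read off the definition. An odd cycle on the standard module $H_B$ descends to a filtered semi-split extension of $C_0(P_E(G))\rtimes_rG$ by $\K\otimes(B\rtimes_rG)$. One applies the controlled boundary map of this extension to the canonical projection of $C_0(P_E(G))\rtimes_rG$. An even cycle is first suspended, and the suspension is removed at the end by the controlled boundary map of the Toeplitz extension tensored with $B\rtimes_rG$. Controlled boundary maps induce the usual ones, commute with the maps $\iota$, and are natural for filtered morphisms of extensions \cite[Sections 3 and 4]{OY1}. This gives (a) and (b). For $\phi:B\to B'$ as in (c), the module $H_B\otimes_\phi B'$ is a direct summand of $H_{B'}$, and $S\mapsto S\otimes_\phi1$ provides the required morphism of extensions.

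Consider the statements:
\begin{itemize}
\item $QI_B(E,E',F,\eps)$: the kernel of $\mu_B^{\eps,E,F}$ is contained in the kernel of $q_E^{E'}$,
\item $QS_B(E,F,F',\eps,\eps')$: the range of $\iota_{\eps,F}^{\eps',F'}$ is contained in the range of $\mu_B^{\eps',E,F'}$.
\end{itemize}

\begin{definition}[\cite{DA}]\label{CBC}
The \emph{controlled Baum--Connes conjecture} for $G$, with coefficients in $B$ and at scale $\lambda\geq1$, requires the following for each $\eps\in(0,\frac1{4\lambda})$:
\begin{itemize}
\item whenever $(\eps,E,F)$ is admissible, $QI_B(E,E',F,\eps)$ holds for some $E'\supseteq E$,
\item for each $F$, $QS_B(E,F,F',\eps,\lambda\eps)$ holds for some $E$ and some $F'\supseteq F$ such that $(\eps,E,F')$ and $(\lambda\eps,E,F')$ are admissible.
\end{itemize}
\end{definition}

\subsection{Subdivision of homotopies}

Let $(B_j)$ be a sequence of stable algebras, and set $D=\prod_jB_j[0,1]$. Given integers $n_j\geq1$ and $t\in[0,1]$, define $*$-homomorphisms $\ev_t,\Phi_t,\Psi:D\to\prod_jB_j$ by
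\[\ev_t(d)_j=d_j(t),\qquad
\Phi_t(d)_j=\sum_{k=0}^{n_j-1}v_k\,d_j\Big(\frac{k+t}{n_j}\Big)v_k^*,\qquad
\Psi(d)_j=\sum_{k=1}^{n_j-1}v_k\,d_j\Big(\frac{k}{n_j}\Big)v_k^*.\]
Let $w$ be the unitary multiplier whose $j$-th coordinate sends $v_k$ to $v_{k+1\bmod n_j}$ for $k<n_j$, and is the identity on the complement of their ranges. Then
\begin{equation}\label{ends}
\Phi_0=v_0\ev_0(\cdot)v_0^*+\Psi,\qquad w\,\Phi_1(\cdot)\,w^*=v_0\ev_1(\cdot)v_0^*+\Psi,
\end{equation}
and both sums are orthogonal. If the $B_j$ are stable $G$-algebras, all these maps are equivariant and $w$ is invariant.

\begin{lem}\label{cut}
Given countably many elements $d^1,d^2,\dots$ of $D$, the $n_j$ can be chosen so that every path $t\mapsto\Phi_t(d^i)$ is norm continuous.
\end{lem}

\begin{proof}
Choose $n_j$ so that $d^1_j,\dots,d^j_j$ vary by at most $1/j$ on intervals of length $1/n_j$. The $j$-th coordinate of $\Phi_t(d^i)-\Phi_0(d^i)$ is continuous in $t$, and has norm at most $1/j$ when $j\geq i$. So this path is a uniform limit of continuous paths.
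\end{proof}

\subsection{Products in equivariant $KK$-theory}

In this subsection, $A$ is a $G$-algebra which is separable over $G^{(0)}$. Let $(\cH_j,\pi_j,T_j)$ be cycles for $(A,D_j)$, where the $D_j$ are stable $G$-algebras. Let $\pi$ and $T$ act coordinatewise on the Hilbert $\prod_jD_j$-module $\cH=\prod_j\cH_j$. The next lemma says that $(\cH,\pi,T)$ becomes a cycle once it is cut down to countable size. This kind of reduction is standard, compare \cite{Sk}. The use of rank one operators is borrowed from the proof of \cite[Lemma 3.15]{DA}.

\begin{lem}\label{small}
Every countable subset of $\cH$ lies in a countable set $S\subseteq\cH$ with the following property. If $D'\subseteq\prod_jD_j$ is a $G$-subalgebra containing $\langle S,S\rangle$, then $\pi$ and $T$ restrict to a cycle for $(A,D')$ on the closed span of $SD'$, and this span contains $S$.
\end{lem}

\begin{proof}
We first show that a bounded sequence $(k_j)$ of compact operators is compact on $\cH$. We may assume $k_j\geq0$. Given $\delta>0$, choose $c_j$ of finite rank with $\|k_j-c_jc_j^*\|\leq\delta$. Over a stable algebra every finite rank operator has rank one:
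\[\sum_m\theta_{\xi_m,\eta_m}=\theta_{\xi,\eta},\qquad\text{where }\xi=\sum_m\xi_mv_m^*,\quad\eta=\sum_m\eta_mv_m^*.\]
Writing $c_j=\theta_{\xi,\eta}$ and $\zeta_j=\xi\langle\eta,\eta\rangle^{1/2}$, we get $c_jc_j^*=\theta_{\zeta_j,\zeta_j}$, hence $\|\zeta_j\|^2\leq\|k_j\|+\delta$. So $\zeta=(\zeta_j)$ belongs to $\cH$, and $\|(k_j)-\theta_{\zeta,\zeta}\|\leq\delta$.

In particular, all the defects of $(\pi,T)$ are compact. Add countably many vectors to the given set, so that the defects with $a\in A_0$ and $f\in\{f_i\}$ lie in the closed span of the $\theta_{\xi,\eta}$ with $\xi,\eta$ in the set. Then close the set under $T$, $T^*$, $\pi(A_0)$, the $V_{f_i}$ and the grading. Call the result $S$.

Let $\cH'$ be the closed span of $SD'$. It is a Hilbert $D'$-module. It contains $S$, since $\xi=\lim_{\delta\to0}\xi\langle\xi,\xi\rangle(\langle\xi,\xi\rangle+\delta)^{-1}$, and so it is countably generated. It is invariant under $C(G^{(0)})$, $T$, $T^*$, $\pi(A)$ and the grading. If $f'\in C_c(U_i)$ equals $1$ on the support of $f_i$, then $V_{f_i}(\xi d)=V_{f_i}(\xi)\alpha_{f'}(d)$. By \eqref{gen}, $\cH'$ is therefore $G$-invariant. Finally, the defects are continuous in $a$ and $C(G^{(0)})$-linear in $a$ and in $f$, so all of them restrict to compact operators on $\cH'$.
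\end{proof}

\begin{thm}\label{KKprod}
For every sequence $(B_j)$ of stable $G$-algebras, the coordinate projections induce an isomorphism
\[KK^G\Big(A,\prod_jB_j\Big)\longrightarrow\prod_jKK^G(A,B_j).\]
\end{thm}

\begin{proof}
Put $B_\infty=\prod_jB_j$. Given cycles for $(A,B_j)$, apply Lemma \ref{small} with $D'=B_\infty$, starting from a set which contains generators of each $\cH_j\subseteq\cH$. The coordinates of the resulting cycle are the given cycles. This proves surjectivity.

Now let $x$ be a cycle for $(A,B_\infty)$, on a module $\cM$, whose coordinates $x_j$ have class zero. The module $\cM$ embeds isometrically in the product of the modules $\cM_j$ of the $x_j$. Choose homotopies $(\cH_j,\pi_j,T_j)$ over $D_j=B_j[0,1]$ from $x_j$ to the zero module. The evaluations $\cH_j\to\cM_j$ at $0$ are quotient maps, so each vector of $\cM$ lifts to a bounded sequence in $\cH$. Take $S$ as in Lemma \ref{small}, containing lifts of a countable generating set of $\cM$.

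Apply Lemma \ref{cut} to $\langle S,S\rangle$, and let
\[D'=\{d\in D:\ t\mapsto\Phi_t(d)\text{ is continuous}\}.\]
This is a $G$-subalgebra containing $\langle S,S\rangle$, so Lemma \ref{small} gives a cycle $y$ for $(A,D')$. The maps $\Phi_0$ and $\Phi_1$ are homotopic on $D'$, and \eqref{ends} yields
\[(\ev_0)_*[y]+\Psi_*[y]=(\ev_1)_*[y]+\Psi_*[y].\]
Hence $(\ev_0)_*[y]=(\ev_1)_*[y]=0$.

It remains to check that $(\ev_0)_*[y]=[x]$. The map $\xi\otimes b\mapsto\xi(0)b$ identifies the module of $(\ev_0)_*y$ with a submodule $\cM'$ of $\prod_j\cM_j$ containing $\cM$. Each defect of $x$ is a limit of sums of operators $\theta_{\xi,\eta}$ with $\xi,\eta\in\cM$. These sums converge uniformly in the coordinates, so they also converge to the corresponding defect on $\cM'$. The constant operators therefore define a cycle on
\[\{\xi\in C([0,1],\cM'):\ \xi(0)\in\cM\},\]
which is a homotopy from $x$ to $(\ev_0)_*y$.
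\end{proof}

\subsection{Products in controlled $K$-theory}

Given filtered algebras $A_j$, put $\cA_F=\prod_j(A_j\otimes\K)_F$ and let $\cA$ be the closure of $\bigcup_F\cA_F$ in $\prod_j(A_j\otimes\K)$. By Lemma \ref{limit}, taking coordinates defines for each $\eps\in(0,\frac14)$ a map
\[\Theta_\eps:K(\cA)=\varinjlim_FK^{\eps,F}(\cA)\longrightarrow\varinjlim_F\prod_jK^{\eps,F}(A_j\otimes\K).\]
The following is a version of the product lemma of \cite{OY2} in which $\eps$ is not rescaled.

\begin{thm}\label{Kprod}
The map $\Theta_\eps$ is bijective.
\end{thm}

\begin{proof}
By Morita invariance, the target is $\varinjlim_F\prod_jK^{\eps,F}(A_j)$. Both sides turn the split extensions $0\to A_j\to A_j^+\to\C\to0$ into a split exact sequence, so we may assume that the $A_j$ are unital.

As $m=(m_j)$ runs over all sequences of positive integers, the projections $1_m=(1_{m_j})_j$ form an approximate unit of $\cA$. Hence every element of $K_0(\cA)$ has the form $[\kappa(p)]-[1_l]$, where $l=(l_j)$ and $p$ is a sequence of $\frac\eps2$-$F$-projections $p_j\in M_{m_j}(A_j)$, for a common $F$. Conversely, every such pair $(p,l)$ defines an element of $K_0(\cA)$, which $\Theta_\eps$ sends to $([p_j,l_j])_j$.

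To prove surjectivity, start with any $\eps$-$F$-projections $p_j$. Choose a real polynomial $R$ close to $\chi_{(1/2,\infty)}$ on the compact set $\{t:|t^2-t|\leq\eps\}$. Then the $R(p_j)$ are $\frac\eps2$-$F'$-projections, with $F'$ independent of $j$, and the segments $[p_j,R(p_j)]$ consist of $\eps$-$F'$-projections. So $([p_j,l_j])_j$ is in the range of $\Theta_\eps$.

To prove injectivity, suppose that $\Theta_\eps([\kappa(p)]-[1_l])=0$. After enlarging $F$, there are paths $h_j$ of $\eps$-$F$-projections from $p_j\oplus1_{k_j}$ to $1_{l_j+k_j}$. Apply Lemma \ref{cut} to the element $h=(h_j)$ of $\prod_j(A_j\otimes\K)[0,1]$. Then $\Phi_t(h)$ is a continuous path in $\cA_F$ with $\|\Phi_t(h)^2-\Phi_t(h)\|\leq\eps<\frac14$. Since $v_0$ and $w$ are multipliers of $\cA$, \eqref{ends} gives
\[[\kappa(p)]+[1_k]+[\kappa(\Psi(h))]=[1_l]+[1_k]+[\kappa(\Psi(h))]\quad\text{in }K_0(\cA).\]
Thus $[\kappa(p)]-[1_l]=0$.

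In the odd case, the elements of $K_1(\cA)$ are the classes $[u+1-1_m]$, where $u$ is a sequence of $\frac\eps2$-$F$-unitaries $u_j\in M_{m_j}(A_j)$. The map $\Theta_\eps$ sends such a class to $([u_j])_j$. For surjectivity, replace given $\eps$-$F$-unitaries $u_j$ by $u_jR(u_j^*u_j)$, with $R$ close to $t^{-1/2}$ on $[1-\eps,1+\eps]$. For injectivity, take paths $h_j$ of $3\eps$-$(F\circ F)$-unitaries from $u_j\oplus1$ to $1$, and apply Lemma \ref{cut} to $h-1$. As $3\eps<1$, the path $1+\Phi_t(h-1)$ consists of invertible elements of $\cA^+$, and the class of $1+\Psi(h-1)$ cancels as before.
\end{proof}

\begin{lem}\label{crossed}
Let $(B_j)$ be a sequence of $G$-algebras and $A_j=B_j\rtimes_rG$. The filtered homomorphism $\big(\prod_j(B_j\otimes\K)\big)\rtimes_rG\to\cA$ given by the coordinates is bijective.
\end{lem}

\begin{proof}
It is injective because it intertwines the faithful conditional expectations onto the coefficient algebras. Let $(a_j)\in\cA_F$. The pointwise product $f_i^{1/2}a_j$ is supported in the bisection $U_i$. There it has the form $g\mapsto(b_{ij})_{r(g)}$, with $b_{ij}\in B_j\otimes\K$ and $\|b_{ij}\|\leq\|a_j\|_\infty\leq\|a_j\|_r$. Put $b_i=(b_{ij})_j$. The section $g\mapsto\sum_if_i^{1/2}(g)(b_i)_{r(g)}$, summed over the finitely many $i$ such that $\operatorname{supp}f_i$ meets $F$, has coordinates $a_j$. The range is thus dense, and it is closed.
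\end{proof}

\subsection{Quantitative injectivity and surjectivity}

By (c) and Morita invariance, we may identify the controlled assembly maps of $B$ and of $B\otimes\K$. By Theorem \ref{KKprod}, an element $x\in RK^G(P_E(G),\tilde B)$ is then the same thing as a sequence $(x_j)$ in $RK^G(P_E(G),B)$. By Theorem \ref{Kprod} and Lemma \ref{crossed}, we have isomorphisms
\[\Theta_\eps:K(\tilde B\rtimes_rG)\longrightarrow\varinjlim_F\prod_jK^{\eps,F}(B\rtimes_rG).\]
Properties (a) and (c) show that, for every admissible $(\eps,E,F)$,
\begin{equation}\label{square}
\Theta_\eps\big(\mu^E_{\tilde B}(x)\big)\ \text{ is the class of }\ \big(\mu_B^{\eps,E,F}(x_j)\big)_j.
\end{equation}

We also use the following \emph{diagonal principle}. Let $(Y_i)$ be a countable family of subsets of a set $Y$. If every sequence in $Y$ lies in a single $Y_i$, then $Y=Y_i$ for some $i$. Otherwise, choosing $y_i\notin Y_i$ for each $i$ would give a sequence lying in none of them.

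\begin{thm}\label{inj}
Fix $\eps\in(0,\frac14)$. Then $\mu_{G,\tilde B}$ is injective if and only if, whenever $(\eps,E,F)$ is admissible, $QI_B(E,E',F,\eps)$ holds for some $E'\supseteq E$.
\end{thm}

\begin{proof}
Suppose that $\mu_{G,\tilde B}$ is injective, and let $x=(x_j)$ be a sequence in the kernel of $\mu_B^{\eps,E,F}$. By \eqref{square}, $\mu^E_{\tilde B}(x)=0$. So some $q_E^{E'}$ kills $x$, hence kills every $x_j$. The diagonal principle gives one $E'$ which works for the whole kernel.

Conversely, let $\mu^E_{\tilde B}(x)=0$. By \eqref{square} and (b), there is an $F$ such that $\mu_B^{\eps,E,F}(x_j)=0$ for all $j$. If $QI_B(E,E',F,\eps)$ holds, all the coordinates of $q_E^{E'}(x)$ vanish, so $q_E^{E'}(x)=0$.
\end{proof}

\begin{thm}\label{surj}
Fix $0<\eps\leq\eps'<\frac14$. Then $\mu_{G,\tilde B}$ is surjective if and only if, for each $F$, $QS_B(E,F,F',\eps,\eps')$ holds for some admissible $(\eps',E,F')$ with $F'\supseteq F$.
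\end{thm}

\begin{proof}
Suppose that $\mu_{G,\tilde B}$ is surjective, and let $(y_j)$ be a sequence in $K^{\eps,F}(B\rtimes_rG)$. The class of $(\iota_{\eps,F}^{\eps',F}(y_j))_j$ equals $\Theta_{\eps'}(\mu^E_{\tilde B}(x))$ for some $E$ and $x$. By \eqref{square} and (b), there is an $F'$ such that
\begin{equation}\label{solve}
\iota_{\eps,F}^{\eps',F'}(y_j)=\mu_B^{\eps',E,F'}(x_j)\qquad\text{for all }j.
\end{equation}
The diagonal principle gives one pair $(E,F')$ which works for all of $K^{\eps,F}(B\rtimes_rG)$.

Conversely, by Lemma \ref{limit}, any $y\in K(\tilde B\rtimes_rG)$ lifts to some $K^{\eps,F}(\tilde B\rtimes_rG)$. Let $y_j$ be the coordinates of a lift. The hypothesis provides $E$, $F'$ and $x=(x_j)$ satisfying \eqref{solve}. Then $\Theta_{\eps'}(y)=\Theta_{\eps'}(\mu^E_{\tilde B}(x))$ by \eqref{square}, so $y=\mu^E_{\tilde B}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
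Apply Theorems \ref{inj} and \ref{surj} with $\eps'=\lambda\eps$. By (b), the property $QS_B$ persists when $F'$ is enlarged, so $(\eps,E,F')$ may be assumed admissible as well.
\end{proof}

\begin{rk}
The argument also recovers the uniform statement \cite[Theorem 3.22]{DA}: if $\mu_{G,B}$ is injective (resp.\ surjective) for every $B$, then $E'$ (resp.\ the pair $(E,F')$) can be chosen independently of $B$. If not, choose for each of the countably many candidates an algebra $B_j$ and a class for which it fails, and use $\prod_j(B_j\otimes\K)$ in place of $\tilde B$.
\end{rk}

\section{A consequence in Coarse Geometry}

Let $X$ be a discrete metric space with bounded geometry, $G=G(X)$ its coarse groupoid \cite{STY}, and $B=l^\infty(X,\K)$. The controlled assembly maps for $(G,B)$ are the controlled coarse assembly maps of $X$, in the reduced and in the maximal case \cite[Theorem 5.4 and Remark 5.5]{DA}. Theorem \ref{main} applies to $G$, since second countability was never used.

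Corollary 5.7 of \cite{DA} states that the \emph{maximal} controlled conjecture holds when $X$ admits a fibred coarse embedding into Hilbert space. Its proof applies the quantitative statements to maximal crossed products. However, Lemma \ref{crossed} depends on the reduced norm, and that corollary fails as stated. The uncontrolled theorem of \cite{CWY,FS} is not affected.

Let $\Gamma$ be a finitely generated free group, and let $X=\bigsqcup_nX_n$ be a box space of $\Gamma$ which is an expander. Such a space admits a fibred coarse embedding \cite{CWY}. We adapt the argument of N. Higson, V. Lafforgue and G. Skandalis \cite{HLS}, using two known facts:
\begin{itemize}
\item the restriction of $G$ to $\beta X\setminus X$ is the transformation groupoid of the action of $\Gamma$ \cite{FSW},
\item $K(C\rtimes_{\max}\Gamma)\to K(C\rtimes_r\Gamma)$ is bijective for every $\Gamma$-algebra $C$ \cite{Cuntz}.
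\end{itemize}

\begin{prop}
For this space $X$, the surjectivity part of the maximal controlled conjecture fails at every scale.
\end{prop}

\begin{proof}
Let $p_n$ be the projection onto the constant functions on $X_n$, tensored with a fixed rank one projection $e$. By the spectral gap, the $p_n$ are approximated, uniformly in $n$, by polynomials in the Laplacians of the $X_n$. So $p=(p_n)$ lies in $\cA=\tilde B\rtimes_rG$. Moreover, given $\eps$, we have $p=\kappa(p')$ for an $\eps$-$F$-projection $p'=(p'_n)$ with $p'_n$ supported in $X_n\times X_n$. The operators with this support form a $C^*$-algebra, so each $p'_n$ is also an $\eps$-$F$-projection for the maximal norm.

Suppose that maximal controlled surjectivity holds at scale $\lambda$, and take $\eps<\frac1{4\lambda}$. Apply it to the classes $[p'_n,0]$ and pass to the reduced crossed product, by naturality of the controlled boundary maps. This solves \eqref{solve} with $\eps'=\lambda\eps$. Hence $[p]$ is in the range of $\mu_{G,\tilde B}$, and so it lifts to some $z\in K_0(\tilde B\rtimes_{\max}G)$.

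Put $I=C_0(X)\tilde B$, $C=\tilde B/I$ and $Q=(\tilde B\rtimes_rG)/(I\rtimes_rG)$. The first fact gives quotient maps
\[\tilde B\rtimes_{\max}G\longrightarrow C\rtimes_{\max}\Gamma\longrightarrow Q\longrightarrow C\rtimes_r\Gamma.\]
Let $\chi_n$ be the characteristic function of $X_n$. The conditional expectation of $p$ is $(|X_n|^{-1}\chi_ne)_n$, which lies in $I$. So $p$ vanishes in $C\rtimes_r\Gamma$. By the second fact, $z$ vanishes in $K_0(C\rtimes_{\max}\Gamma)$, and therefore $[p]=0$ in $K_0(Q)$.

On the other hand, if $(a_n)$ has uniformly bounded propagation, then $a_n$ commutes with $\chi_n$ for large $n$. So $(a_n)\mapsto(\chi_na_n\chi_n)$ defines a $*$-homomorphism to $\prod\K/\bigoplus\K$, and it factors through $Q$. It sends $p$ to a sequence of rank one projections, whose class in $K_0(\prod\K/\bigoplus\K)=\prod\Z/\bigoplus\Z$ is not zero. This is a contradiction.
\end{proof}

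\begin{thebibliography}{99}

\bibitem{BD} U. Bunke and B. D\"unzinger. Products in $KK$- and $E$-theory. arXiv:2609.04795, 2026.

\bibitem{CWY} X. Chen, Q. Wang and G. Yu. The maximal coarse Baum--Connes conjecture for spaces which admit a fibred coarse embedding into Hilbert space. \emph{Adv. Math.}, 249:88--130, 2013.

\bibitem{Cuntz} J. Cuntz. $K$-theoretic amenability for discrete groups. \emph{J. Reine Angew. Math.}, 344:180--195, 1983.

\bibitem{DA} C. Dell'Aiera. Controlled $K$-theory for groupoids and applications to Coarse Geometry. \emph{J. Funct. Anal.}, 275, 2018. Statements and numbering refer to arXiv:1710.06099.

\bibitem{FS} M. Finn-Sell. Fibred coarse embeddings, a-T-menability and the coarse analogue of the Novikov conjecture. \emph{J. Funct. Anal.}, 267:3758--3782, 2014.

\bibitem{FSW} M. Finn-Sell and N. Wright. Spaces of graphs, boundary groupoids and the coarse Baum--Connes conjecture. \emph{Adv. Math.}, 259:306--338, 2014.

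\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis. Counterexamples to the Baum--Connes conjecture. \emph{Geom. Funct. Anal.}, 12:330--354, 2002.

\bibitem{LeGall} P.-Y. Le Gall. Th\'eorie de Kasparov \'equivariante et groupo\"{\i}des. I. \emph{$K$-Theory}, 16:361--390, 1999.

\bibitem{Martinez} D. Mart\'inez. On the relation between the product of $KK$-groups and the $KK$-group of the product. arXiv:2606.20181, 2026.

\bibitem{OY1} H. Oyono-Oyono and G. Yu. On quantitative operator $K$-theory. \emph{Ann. Inst. Fourier}, 65:605--674, 2015.

\bibitem{OY2} H. Oyono-Oyono and G. Yu. Persistence approximation property and controlled operator $K$-theory. \emph{M\"unster J. Math.}, 10:201--268, 2017.

\bibitem{Sk} G. Skandalis. Exact sequences for the Kasparov groups of graded algebras. \emph{Canad. J. Math.}, 37:193--216, 1985.

\bibitem{STY} G. Skandalis, J.-L. Tu and G. Yu. The coarse Baum--Connes conjecture and groupoids. \emph{Topology}, 41:807--834, 2002.

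\bibitem{Tu} J.-L. Tu. The coarse Baum--Connes conjecture and groupoids. II. \emph{New York J. Math.}, 18:1--27, 2012.

\bibitem{Zhang} J. Zhang. On the quantitative coarse Baum--Connes conjecture with coefficients. arXiv:2410.11929, 2024.

\end{thebibliography}

\end{document}
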